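# Whiskered tori in quasi-linear Hamiltonian PDEs: an a posteriori KAM theorem with optimal threshold and Bruno frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the a posteriori KAM theorem of de la Llave and Sire for whiskered tori in possibly ill-posed Hamiltonian PDEs in three ways.

- The invariant splitting and its smoothing evolutions are replaced by the invertibility of one linear operator. The nonlinearity may then have the same order as the linear part.
- The Diophantine condition is relaxed to the Bruno condition.
- For Diophantine frequencies, the smallness condition $\kappa^4\delta^{-4\nu}\|E_0\|\ll1$ on the error becomes $\kappa^2\delta^{-2\nu-1}\|E_0\|\ll1$. We prove that this threshold is optimal.

As an application we construct analytic tori of any dimension $\ell$ for the ill-posed Boussinesq equation and for quasi-linear perturbations of it. For each $\ell$, only finitely many values of the dispersion parameter are excluded.

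## 1. Introduction

This paper concerns quasi-periodic solutions $u(t)=K(\theta+\omega t)$ of a Hamiltonian equation $\dot u=\mathcal X(u)$ that need not define a flow. They correspond to maps $K$ from $\mathbb T^\ell$ to the phase space that satisfy
$$\partial_\omega K=\mathcal X\circ K,\qquad \partial_\omega=\omega\cdot\partial_\theta. \tag{1.1}$$
Our main result, Theorem 3.2, produces a solution of (1.1) near every sufficiently accurate non-degenerate approximate solution $K_0$.

### 1.1. Background and relations with earlier work

De la Llave and Sire proved a theorem of this kind [LS, Theorem 3.5], extending the finite dimensional theory of [LGJV, FLS]. (All references to [LS] are to its arXiv version.) They assume that $\omega$ is Diophantine and that the linearization at $K_0$ has an invariant trichotomy. The hyperbolic evolutions must recover the derivatives lost by the nonlinearity at a cost $|t|^{-\alpha_i}$ with $\alpha_i<1$. This forces the nonlinearity to be of lower order. The error must be small compared with $\kappa^{-4}\delta^{4\nu}$, where $\kappa,\nu$ are the Diophantine constants and $\delta$ measures the loss of analyticity.

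The closest other results are the following.

- Villanueva [V] and Figueras and Haro [FH] reached the threshold $\kappa^{-2}\delta^{2\nu+1}$ for Diophantine Lagrangian tori in finite dimensions. These tori have no hyperbolic directions.
- The a posteriori theorem for whiskered tori of Fernández-Mora, Haro and Mondelo [FHM] is finite dimensional and Diophantine. It constructs the invariant bundles together with the torus.
- Bruno frequencies are classical in perturbative, finite dimensional KAM theory [R2, G]. With two frequencies the Bruno condition is optimal for analytic persistence [Bo].
- Small solutions of ill-posed equations can be studied on center manifolds [Mi, PV]. That method is local near an equilibrium and gives finite smoothness in time.
- Quasi-linear KAM theory, as in [BBM], treats the different problem of normally elliptic tori of dispersive equations.

To our knowledge, Theorem 3.2 is the first a posteriori theorem for whiskered tori with any one of the three features listed in the abstract.

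For the Boussinesq equation, [LS] constructs periodic orbits (see also [CGL]) and states the case $\ell\ge2$ as Conjecture 3.6. Theorem 3.5 below gives the tori predicted there, for a set of frequencies of asymptotically full measure, outside a finite set of parameters. We do not treat the exceptional parameters, nor the Lipschitz dependence on $\omega$ that the conjecture also asserts.

### 1.2. Sources of the method

Correcting tangential errors by composition, and weighting the components of the error differently, are ideas from [V, FH]. The use of truncations in a linearly convergent scheme is due to Rüssmann [R3]; see also [P]. Describing hyperbolicity by the invertibility of an operator goes back to Perron and Mather [Ma], and Mielke [Mi] used resolvent bounds in place of smoothing.

The new ingredient is the operator (2.1), an analogue of Wielandt's deflation of a matrix. It lets us combine these ideas without constructing or updating any invariant bundle.

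### 1.3. Organization of the paper

Section 2 describes the method informally, and Section 3 contains the hypotheses and statements. Sections 4–6 develop the linear theory. Uniqueness, existence and optimality are proved in Sections 7, 8 and 9. Section 10 treats the Boussinesq equation.

## 2. Overview of the method

Let $\mathcal D=\partial_\omega-D\mathcal X\circ K$ and let $\Omega$ be the symplectic form. At an exact torus, $\mathcal D$ has $2\ell$ neutral directions. The columns of $L=DK$ lie in its kernel, and the $\ell$ quantities $\Lambda v=\Omega(L,v)$ are conserved by the linearized equation.

Choose $P$ and $M$ with $PL=\Lambda M=\mathrm{Id}$, and put
$$\mathcal G=\mathcal D+LP+M\Lambda. \tag{2.1}$$
On the neutral directions, the added terms turn $\partial_\omega$ into $\partial_\omega+1$. So $\mathcal G$ has no small divisors, and our hypothesis is that it is invertible. This property persists by a Neumann series, even under perturbations of top order.

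Given the error $E$, we solve successively
$$\partial_\omega g=-\Lambda E,\qquad \mathcal G\Delta=-E+Mg,\qquad \partial_\omega\xi=P\Delta.$$
A twist condition lets us choose the average of $g$ so that the last equation is solvable. The Hamiltonian structure makes $\Lambda\Delta-g$ quadratically small. The improved torus is $(K+\Delta)\circ(\mathrm{id}+\xi)$.

## 3. The framework and the results

### 3.1. The equation and the symplectic form

**H1.** $X\subset Y\subset Z$ are complex Banach spaces with $|\cdot|_Z\le|\cdot|_Y\le|\cdot|_X$. The vector field is $\mathcal X=\mathcal A+\mathcal N$, where $\mathcal A\in\mathcal L(X,Z)$ and $\mathcal N:\mathcal U\to Y$ is holomorphic on an open set $\mathcal U\subset X$.

The case $Y=Z$, in which $\mathcal N$ is as singular as $\mathcal A$, is allowed.

**H2.** $\Omega:X\times Z\to\mathbb C$ is bounded, bilinear, and antisymmetric on $X\times X$. There is a holomorphic $H:\mathcal U\to\mathbb C$ with $DH(u)v=\Omega(v,\mathcal X(u))$.

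It follows that $\Omega(v,D\mathcal X(u)w)=D^2H(u)(v,w)$ is symmetric in $v,w\in X$.

### 3.2. Arithmetic conditions

Let $\omega\in\mathbb R^\ell$ be rationally independent. Write $|k|=\sum|k_j|$ and
$$\alpha(N)=\max\Big(1,\max_{0<|k|\le N}|\omega\cdot k|^{-1}\Big).$$
For $\kappa\ge1$, we write $\omega\in DC(\kappa,\nu)$ if $|\omega\cdot k|^{-1}\le\kappa|k|^\nu$ for all $k\in\mathbb Z^\ell\setminus\{0\}$. The vector $\omega$ is *Bruno* if $\sum_j2^{-j}\log\alpha(2^j)<\infty$. Put
$$\mathfrak B(N)=\sum_{j\ge0}\frac1{2^jN}\log_2\frac{2\alpha(2^{j+1}N)}{\alpha(N)}.$$
For a Bruno vector, $\mathfrak B(2^i)\le\sum_{j\ge i}2^{-j}\log_2(2\alpha(2^{j+1}))\to0$ as $i\to\infty$.

### 3.3. Spaces of analytic maps

Let $\mathbb T^\ell=\mathbb R^\ell/2\pi\mathbb Z^\ell$, let $\langle f\rangle$ denote the average, and let $D_\sigma=\{\max_j|\mathrm{Im}\,\theta_j|<\sigma\}$. Fix one of the two norms
$$\text{(S)}\quad\|f\|_\sigma=\sup_{D_\sigma}|f|,\qquad\qquad\text{(F)}\quad\|f\|_\sigma=\sum_k|f_k|e^{\sigma|k|},$$
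where $f_k$ are the Fourier coefficients. The abstract theory holds for either choice.

For a Banach space $\mathsf W$, let $\mathcal H_\sigma(\mathsf W)$ be the space of continuous maps $\overline{D_\sigma}\to\mathsf W$ that are holomorphic inside and have finite norm. The norm of a tuple or matrix of functions is the largest norm of an entry. Tori and their corrections are measured in $X$, and errors in $Y$. Differential equations are understood pointwise in the open strip, as identities in $Z$.

Both norms are submultiplicative and satisfy $\|Df\|_{\sigma-\gamma}\le\gamma^{-1}\|f\|_\sigma$. If $\phi=\mathrm{id}+\xi$ with $\|\xi\|_{\sigma-\gamma}\le\gamma$, then
$$\|f\circ\phi\|_{\sigma-\gamma}\le\|f\|_\sigma,\qquad\|f\circ\phi-f\|_{\sigma-\gamma}\le\ell\|Df\|_\sigma\|\xi\|_{\sigma-\gamma}. \tag{3.1}$$
For (F) this follows from $\|e^{ik\cdot\xi}\|\le e^{|k|\|\xi\|}$. Finally, $(\partial_\omega+1)^{-1}f=\int_0^\infty e^{-t}f(\cdot-\omega t)\,dt$ has norm at most $\|f\|_\sigma$.

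### 3.4. Non-degeneracy assumptions

To a map $K$ we associate
$$L=DK,\qquad \Lambda v=\big(\Omega(\partial_jK,v)\big)_{j\le\ell},\qquad W=\Lambda L,$$
$$E=\partial_\omega K-\mathcal X\circ K,\qquad e=\Lambda E,\qquad\mathcal D=\partial_\omega-D\mathcal X\circ K.$$
The subscript $0$ refers to the approximate solution $K_0\in\mathcal H_\rho(X)$.

**H3.** We have $E_0\in\mathcal H_\rho(Y)$, and there are $B\ge1$ and $r>0$ with the following properties. First, $|\Omega|\le B$ and $\|DK_0\|_\rho\le B$. Second, if $0<\sigma\le\rho$ and $\|K-K_0\|_\sigma\le r$, then $K$ takes values in $\mathcal U$ and $\|D^2\mathcal N\circ K\|_\sigma\le B$.

**Definition 3.1.** $K_0$ is *non-degenerate* if there are $P\in\mathcal H_\rho(\mathcal L(X,\mathbb C^\ell))$ and $M\in\mathcal H_\rho(\mathcal L(\mathbb C^\ell,Y))$, of norm at most $B$, with $PL_0=\Lambda_0M=\mathrm{Id}$, such that $\mathcal G_0=\mathcal D_0+L_0P+M\Lambda_0$ satisfies:

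- **ND1.** For $0<\sigma\le\rho$ and $F\in\mathcal H_\sigma(Y)$, the equation $\mathcal G_0\Delta=F$ has a unique solution in $\mathcal H_\sigma(X)$, and $\|\Delta\|_\sigma\le B\|F\|_\sigma$.
- **ND2.** The $\ell\times\ell$ matrix $S_0=\langle P\mathcal G_0^{-1}M\rangle$ is invertible.

We put $s=\max(1,|S_0^{-1}|)$. No invariance is required of $P$ or $M$.

### 3.5. Statement of the results

#### 3.5.1. Abstract results

**Theorem 3.2.** *There is a constant $C$, depending only on $\ell$, $B$ and, in case* (a), *on $\nu$, with the following property. Assume* H1–H3, *let $K_0$ be non-degenerate, and let $0<\delta\le\min(1,\rho/2)$. Suppose that one of the following holds.*

(a) *$\omega\in DC(\kappa,\nu)$. In this case put $\Psi=\kappa\delta^{-\nu}$ and $\delta_*=\delta$.*

(b) *$\omega$ is Bruno and $N\ge1$ satisfies $C\log(2s)\mathfrak B(N)\le\delta$. In this case put $\Psi=\alpha(N)$ and $\delta_*=1/N$.*

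*Let $\Xi=\Psi\|E_0\|_\rho+\Psi^2\|e_0\|_\rho$. If*
$$Cs^2\,\Xi\le\delta_*\qquad\text{and}\qquad Cs\,\Xi\le r, \tag{3.2}$$
*then* (1.1) *has a solution $K\in\mathcal H_{\rho-\delta}(X)$ with*
$$\|K-K_0\|_{\rho-\delta}+\delta_*\|DK-DK_0\|_{\rho-\delta}\le Cs\,\Xi. \tag{3.3}$$
*The map $K$ is an immersion. It satisfies* ND1 *and* ND2 *on $D_{\rho-\delta}$, with the same $P,M$ and with constants $2B$ and $2s$.*

*If $K'$ is another solution and*
$$C\|K'-K\|_{\rho-\delta}\le\min\big(r,\ \delta,\ s^{-1}\Psi^{-2}\big), \tag{3.4}$$
*then $K'=K(\cdot-\vartheta)$ for a constant $\vartheta$. If the data are real then $K$ is real, and so is $\vartheta$ when $K'$ is real.*

By (3.3), $K$ is an embedding if $K_0$ is one and $s\Xi/\delta_*$ is small enough.

The hypotheses of [LS] are a special case of ours.

**Corollary 3.3.** *Assume the structural and non-degeneracy hypotheses of* [LS, Theorem 3.5], *as recalled in Section 5. Let $s\ge1$ bound the inverse of the averaged twist matrix, and let $\delta\le\min(1,\rho/3)$. Then Theorem 3.2 holds with $\rho-2\delta$ in place of $\rho-\delta$ in its conclusions. In particular, in the Diophantine case it suffices that*
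$$Cs^2\kappa^2\delta^{-2\nu-1}\|E_0\|_\rho\le1,\qquad Cs\kappa^2\delta^{-2\nu}\|E_0\|_\rho\le r.$$

The first condition in [LS] is $Cs^2\kappa^4\delta^{-4\nu}\|E_0\|_\rho<1$. The admissible error is thus multiplied by $\kappa^2\delta^{1-2\nu}$. This is a gain whenever there are small divisors, since $\ell\ge2$ forces $\nu\ge1$.

**Theorem 3.4 (optimality).** *Let $\ell\ge2$ and use the norm* (S). *There are $B,C,r_0>0$ depending only on $\ell$, and for each $R\ge1$ a number $k_0$, with the following property. Let $\omega\in[-1,1]^\ell$ be rationally independent, let $|k|\ge k_0$ and $|\omega\cdot k|\le|k|^{-2/3}$, and put $\delta=1/|k|$.*

*Then there are a real system on $X=\mathbb C^{2\ell}$ and a real non-degenerate $K_0$, satisfying* H1–H3 *with the constant $B$ and with $\rho=1$, $s\le2$, $r=R\delta$, such that*
$$\|E_0\|_1\le C|\omega\cdot k|^2\delta,$$
*but* (1.1) *has no real solution with $\|K-K_0\|_{1-\delta}\le r_0$.*

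Suppose that $\omega\in DC(\kappa,\nu)$ and that $|\omega\cdot k|\le c\kappa^{-1}|k|^{-\nu}$ for infinitely many $k$. Badly approximable vectors, with $\nu=\ell-1$, are examples. Then $\kappa^2\delta^{-2\nu-1}\|E_0\|_1\le Cc^2$, and the second condition in (3.2) holds for large $R$. So the first condition in (3.2) cannot be relaxed by any factor that grows as $\delta\to0$.

#### 3.5.2. Results for a concrete equation

Consider, for $x\in\mathbb R/2\pi\mathbb Z$,
$$u_{tt}=\partial_x^2\Big(u+\mu u_{xx}+u^2+\partial_1\Phi(u,u_x)-\partial_x\big[\partial_2\Phi(u,u_x)\big]\Big). \tag{3.5}$$
Here $\Phi$ is real analytic near $0\in\mathbb R^2$, is even in its second argument, and has no Taylor terms of degree below five. The equation is quasi-linear when $\partial_2^2\Phi\not\equiv0$. For $\Phi=0$ it is the equation of [LS] after rescaling, their parameter being $\mu/4\pi^2$.

Put $\lambda_n=n^2(1-\mu n^2)$. For $\mu\in J_\ell=((\ell+1)^{-2},\ell^{-2})$, the modes $j=1,\dots,\ell$ oscillate with frequencies $\omega_j^0=\sqrt{\lambda_j}$, and the others are hyperbolic.

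Fix $\rho_x\ge0$ and $m\ge2$. Let $\mathsf H^m$ consist of the even, zero-mean functions with $\sum_n|u_n|^2e^{2\rho_x|n|}|n|^{2m}<\infty$. The phase space for $(u,u_t)$ is $X=\mathsf H^m\times\mathsf H^{m-2}$.

**Theorem 3.5.** *For each $\ell\ge1$ there is a finite set $\Sigma_\ell$ of algebraic numbers, independent of $\Phi$, with the following property. Let $\mu\in J_\ell\setminus\Sigma_\ell$, $\nu>\ell-1$ and $\rho>0$. There is a real analytic local diffeomorphism $\omega\mapsto I(\omega)\in\mathbb R^\ell$, with $I(\omega^0)=0$, such that the following holds for $0<b<1$ and $\varepsilon<\varepsilon_0(b)$.*

*For every $\omega$ satisfying*
$$|\omega-\omega^0|\le\varepsilon^2,\qquad\min_j|I_j(\omega)|\ge b\varepsilon^2,\qquad\omega\in DC(b^{-1}\varepsilon^{-2},\nu), \tag{3.6}$$
*equation* (3.5) *has an embedded invariant torus in $\mathcal H_\rho(X)$ with frequency $\omega$. It carries the solution*
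$$u(t,x)=4\sum_{j=1}^\ell\sqrt{I_j(\omega)}\,\cos(\omega_jt)\cos(jx)+O(\varepsilon^2).$$
*The frequencies* (3.6) *fill a proportion at least $1-Cb$ of the ball, with $C$ independent of $b$ and $\varepsilon$. The solution is real when all $I_j(\omega)>0$, and complex valued otherwise.*

Since $\pi$ is transcendental, every algebraic value in $(0,1/4\pi^2)$ of the parameter of [LS] is covered.

## 4. The linearized invariance equation

In Sections 4–8, $C$ denotes constants with the dependence stated in Theorem 3.2. The maps $P$ and $M$ stay fixed. For any $K$ we define $\mathcal G$ by (2.1), and $S=\langle P\mathcal G^{-1}M\rangle$ when the inverse exists.

**Lemma 4.1.** *For holomorphic maps $K$ into $\mathcal U$ and $\Delta$ into $X$,*
$$\langle W\rangle=0,\qquad\langle e\rangle=0,\qquad\partial_\omega W_{ij}=\partial_je_i-\partial_ie_j, \tag{4.1}$$
$$\mathcal DL=DE,\qquad\Lambda\mathcal D\Delta=\partial_\omega(\Lambda\Delta)+\Omega(\Delta,DE). \tag{4.2}$$

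*Proof.* We have $2W_{ij}=\partial_i\Omega(K,\partial_jK)-\partial_j\Omega(K,\partial_iK)$. Hence $\langle W\rangle=0$ and $\partial_iW_{jk}+\partial_jW_{ki}+\partial_kW_{ij}=0$. By H2, $e_i=(W\omega)_i-\partial_i(H\circ K)$. These identities give (4.1).

Differentiating the definition of $E$ gives $\mathcal DL=DE$. By the symmetry noted after H2,
$$\Omega(\partial_jK,\mathcal D\Delta)=\partial_\omega\Omega(\partial_jK,\Delta)+\Omega(\Delta,\partial_\omega\partial_jK)-\Omega(\Delta,D\mathcal X(K)\partial_jK).$$
The last two terms add up to $\Omega(\Delta,\partial_jE)$. ∎

**Lemma 4.2.** *Let $\mathcal G'$ satisfy* ND1 *with bound $B'$ on strips of width at most $\sigma$. Let $\mathcal M\in\mathcal H_\sigma(\mathcal L(X,Y))$ satisfy $2B'\|\mathcal M\|_\sigma\le1$. Then $\mathcal G'+\mathcal M$ satisfies* ND1 *on these strips with bound $2B'$, and the two inverses differ by at most $2B'^2\|\mathcal M\|_\sigma$.*

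*Proof.* The equation is equivalent to $\Delta=\mathcal G'^{-1}(F-\mathcal M\Delta)$, whose right side is a contraction. ∎

Call $K$ *admissible on $D_\sigma$* if
$$\|K-K_0\|_\sigma\le r/2,\qquad\|K-K_0\|_\sigma+\|DK-DK_0\|_\sigma\le c_0/s.$$

**Lemma 4.3.** *If $c_0=c_0(\ell,B)$ is small and $K$ is admissible on $D_\sigma$, then on every strip of width at most $\sigma$,*
$$\|\mathcal G^{-1}\|\le2B,\qquad|S^{-1}|\le2s,\qquad\|(\partial_\omega+\Lambda M)^{-1}\|\le2,\qquad\|(\partial_\omega+PL)^{-1}\|\le2.$$
*Moreover $PL$ is pointwise invertible.*

*Proof.* By H3, $\mathcal G-\mathcal G_0$ is multiplication by a function of norm at most $Cc_0/s$. Lemma 4.2 gives the first bound and $|S-S_0|\le Cc_0/s$, which gives the second. The matrices $\Lambda M$ and $PL$ are within $Cc_0$ of the identity, which gives the rest. ∎

## 5. Hyperbolic splittings imply non-degeneracy

In this section all objects refer to $K_0$, and we drop the subscript.

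**Proposition 5.1.** *Let $\Pi\in\mathcal H_\rho(\mathcal L(Y,X))$ be a family of projections of rank $2\ell$. Suppose that for all $\sigma\le\rho$:*

(i) *if $\Delta\in\mathcal H_\sigma(X)$ and $\mathcal D\Delta\in\mathcal H_\sigma(Y)$, then $\mathcal D\Pi\Delta=\Pi\mathcal D\Delta$;*

(ii) *if $F\in\mathcal H_\sigma(Y)$ and $\Pi F=0$, there is a unique $w\in\mathcal H_\sigma(X)$ with $\Pi w=0$ and $\mathcal Dw=F$, and $\|w\|_\sigma\le B\|F\|_\sigma$.*

*Let $V=\Pi V$ and $P$ satisfy $\Lambda V=PL=\mathrm{Id}$, with the columns of $\mathcal DV$ in $\mathcal H_\rho(Y)$. Put $\mathsf S=P\mathcal DV$, and suppose that $\Pi,V,P,\mathsf S$ have norms at most $B$.*

*Let $\beta=\|DE\|_\rho+\|W\|_\rho$. If $C\beta\le1$, then* ND1 *holds with $M=V$ and bound $C$, and $|S+\langle\mathsf S\rangle|\le C\beta$.*

*Proof.* Let $L^c=\Pi L$. By (i), $\mathcal DL^c=\Pi DE$ and $\mathcal D(L-L^c)=(1-\Pi)DE$. So (ii) gives $\|L-L^c\|_\rho\le C\beta$, and
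$$\begin{pmatrix}P\\ \Lambda\end{pmatrix}\begin{pmatrix}L^c&V\end{pmatrix}=\begin{pmatrix}\mathrm{Id}&PV\\0&\mathrm{Id}\end{pmatrix}+O(\beta).$$
Thus $(L^c,V)$ is a frame of the range of $\Pi$, and every section $v$ of that range satisfies $\|v\|\le C(\|Pv\|+\|\Lambda v\|)$. By (i), $\mathcal DV$ is such a section. By (4.2), $\Lambda\mathcal DV=O(\beta)$. Therefore $\mathcal DV=L^c\mathsf S+O(\beta)$.

Write $\Delta=L^cx+Vy+w$ with $\Pi w=0$. Up to a multiplication operator of norm $O(\beta)$, $\mathcal G$ equals
$$\mathcal G'\Delta=L^c\big[(\partial_\omega+1)x+(\mathsf S+PV)y+Pw\big]+V\big[(\partial_\omega+1)y+\Lambda w\big]+\mathcal Dw.$$
By (i), the equation $\mathcal G'\Delta=F$ splits into three components. They determine $w$, $y$ and $x$, in this order, with bounds $C\|F\|$.

For $F=Vc$ with $c$ constant, we get $w=0$, $y=c$ and $\langle x+PVc\rangle=-\langle\mathsf S\rangle c$. Since $P\Delta=x+PVc+O(\beta|c|)$, Lemma 4.2 finishes the proof. ∎

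**The setting of [LS].** That paper uses the norm (S). Its Hamiltonian hypothesis pairs $\mathcal X(u)$ with vectors of $X$ through $\Omega$, and we read it as H2.

Take for $\Pi$ the center projection of [LS, Definition 3.3]. Then (i) is the invariance of the splitting. Property (ii) is [LS, Lemma 5.1], obtained by integrating the bounds $Ce^{-\beta_i|t|}|t|^{-\alpha_i}$ in Duhamel's formula.

In [LS, Section 7], $DK$ is identified with its center component $L^c$. The frame used there is
$$V=J_c^{-1}L^c(L^{c\top}L^c)^{-1},\qquad P=(L^{c\top}L^c)^{-1}L^{c\top}\Pi,$$
where $J_c$ represents $\Omega$ on the center bundle. That bundle is $\Omega$-orthogonal to the hyperbolic ones, so $\Lambda V=PL=\mathrm{Id}$. The twist matrix of [LS, Lemma 7.4] is the coefficient of $L$ in $\mathcal DV$, that is, $\mathsf S$.

These are the hypotheses meant in Corollary 3.3. Its constant depends on the bounds in H3 and Proposition 5.1.

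**Remark 5.2.** Suppose that $D\mathcal X\circ K_0=\mathcal A'$ and $\Pi$ are constant and commute, and use the norm (F). Then (ii) follows, mode by mode, from a bound for $(i\varpi-\mathcal A')^{-1}:Y\cap\ker\Pi\to X$ that is uniform in $\varpi\in\mathbb R$. No evolution operator is needed.

## 6. The cohomology equations

Consider Fourier multipliers $\mathcal R$ acting on scalar functions of zero average, and entrywise on vectors and matrices. Put $\mathcal T=1-\partial_\omega\mathcal R$. We call $\mathcal R$ a *solver of type $(\Psi',\gamma,\tau)$* if it preserves reality and, for all $\sigma>\gamma$,
$$\|\mathcal Rf\|_{\sigma-\gamma}\le\Psi'\|f\|_\sigma,\qquad\|\mathcal Tf\|_{\sigma-\gamma}\le\tau\|f\|_\sigma.$$
We shall often use the identity $f=\mathcal Tf+\mathcal R\partial_\omega f$.

Put $q=2^{\nu+1}$ in case (a) and $q=2$ in case (b).

**Lemma 6.1.** *Let $0<\tau\le1/(2q)$. In case* (b) *assume $C\log(1/\tau)\mathfrak B(N)\le\delta$. Then there are solvers $\mathcal R_n$ of type $(\Psi_n,\gamma_n,\tau)$, $n\ge0$, with*
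$$\Psi_n=cq^n\Psi,\qquad\gamma_{n+1}\le\gamma_n,\qquad\gamma_n\ge2^{-n}\delta_*/16,\qquad\sum_n\gamma_n\le\delta/8.$$
*Here $c\ge1$ depends only on $\ell$ and $\nu$. Moreover, for $f$ of zero average,*
$$\|f\|_{\sigma-\delta/8}\le C\Psi\|\partial_\omega f\|_\sigma. \tag{6.1}$$

*Proof.* We begin with Rüssmann's argument [R1]. The numbers $\omega\cdot k$ with $|k|\le t$ include $0$ and are $\alpha(2t)^{-1}$-separated. Hence
$$\sum_{0<|k|\le t}|\omega\cdot k|^{-2}\le4\alpha(2t)^2. \tag{6.2}$$
Parseval's identity on the tori $\mathrm{Im}\,\theta_j=\pm\sigma$ gives $\sum|f_k|^2e^{2\sigma|k|}\le2^\ell\|f\|_\sigma^2$. By Cauchy–Schwarz, a multiplier with symbol $m_k/(i\omega\cdot k)$ therefore satisfies, in either norm,
$$\|\mathcal Rf\|_{\sigma-\gamma}\le2^{\ell/2}\Big(\sum_{k\ne0}|m_k|^2|\omega\cdot k|^{-2}e^{-2\gamma|k|}\Big)^{1/2}\|f\|_\sigma. \tag{6.3}$$

*Case (a).* Take $m_k=1$, so that $\mathcal T=0$. By (6.2), the sum in (6.3) is at most
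$$\int_0^\infty2\gamma e^{-2\gamma t}\,4\kappa^2(2t)^{2\nu}\,dt=C\kappa^2\gamma^{-2\nu}.$$
Choose $\gamma_n=2^{-n}\delta/16$.

*Case (b).* Fix a smooth even $\chi:\mathbb R^\ell\to[0,1]$, supported in $|x|\le1/2$, with $\chi(0)=1$. For $t\ge1$ let $J_t$ be the multiplier $\chi(k/t)$. Then $J_tf=\int\check\chi(y)f(\cdot+y/t)\,dy$, with $\check\chi$ a Schwartz function of integral one. So
$$\|(1-J_t)f\|_{\sigma-\gamma}\le c_1(t\gamma)^{-1}\|f\|_\sigma$$
for some $c_1\ge1$.

Let $p=\lceil\log_2(1/\tau)\rceil$ and $m_k=1-(1-\chi(k/t))^p$, so that $\mathcal T=(1-J_t)^p$. Apply the last bound $p$ times with $\gamma=2c_1/t$. Together with (6.2) and (6.3), this gives a solver of type $(c\alpha(t),2c_1p/t,\tau)$.

For $\mathcal R_n$ take $t=2^{j(n)}N$, where $j(n)$ is the largest $j\le n$ with $\alpha(2^jN)\le2^n\alpha(N)$. The sequence $j(n)$ is nondecreasing. If $j(n)=j$, then either $n=j$, or $n\ge1$ and $2^n<\alpha(2^{j+1}N)/\alpha(N)$. So the value $j$ occurs at most $\log_2(2\alpha(2^{j+1}N)/\alpha(N))$ times. Hence $\sum\gamma_n\le2c_1p\,\mathfrak B(N)\le\delta/8$.

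In both cases, $f=\sum_n\mathcal R_n\mathcal T_{n-1}\cdots\mathcal T_0\,\partial_\omega f$. The $n$-th term has norm at most $c(q\tau)^n\Psi\|\partial_\omega f\|_\sigma$ on $D_{\sigma-\delta/8}$. This proves (6.1). ∎

From now on $\tau=1/(C_1s)$, where $C_1$ is a constant chosen large enough for Sections 7 and 8. The hypothesis on $N$ in Theorem 3.2 then implies that of Lemma 6.1.

## 7. Local uniqueness

Let $K$ be a solution that is admissible on $D_\sigma$, with $\sigma=\rho-\delta$. The solution constructed in Section 8 has this property. By Lemma 4.1, $W=0$ and $\mathcal DL=0$. Let $K'$ be a solution satisfying (3.4), and put $d=\|K'-K\|_\sigma$.

**Step 1: choice of the phase.** Let $\mathcal Z=(\partial_\omega+PL)^{-1}P$. For a constant $\vartheta$ we have $\mathcal Z(L\vartheta)=\vartheta$. For $|\vartheta|\le\delta/8$,
$$K'(\cdot+\vartheta)-K=L\vartheta+R_\vartheta,\qquad\|R_\vartheta\|_{\sigma-\delta/4}\le d+C|\vartheta|^2/\delta.$$
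By (3.4), the continuous map $\vartheta\mapsto-\langle\mathcal ZR_\vartheta\rangle$ sends a ball of radius $Cd$ into itself. In the real case it also preserves the real ball. Take a Brouwer fixed point, and put
$$\Delta=K'(\cdot+\vartheta)-K,\qquad\zeta=\mathcal Z\Delta.$$
Then $\langle\zeta\rangle=0$ and $\|\Delta\|_{\sigma-\delta/4}\le Cd$.

**Step 2: equations for the difference.** We have $\mathcal D\Delta=Q$, where the Taylor remainder $Q$ satisfies $\|Q\|\le C\|\Delta\|^2$ on each strip of width at most $\sigma-\delta/4$. Let $g=\Lambda\Delta$ and $\tilde g=g-\langle g\rangle$. By (4.2), $\partial_\omega\tilde g=\Lambda Q$.

Since $\mathcal G(L\zeta)=L(\partial_\omega+PL)\zeta=LP\Delta$, we obtain
$$\mathcal G(\Delta-L\zeta)=Q+Mg,\qquad P(\Delta-L\zeta)=\partial_\omega\zeta.$$
Averaging the second identity gives $S\langle g\rangle=-\langle P\mathcal G^{-1}(Q+M\tilde g)\rangle$. So, on each of these strips,
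$$\|\Delta-L\zeta\|\le Cs\big(\|\Delta\|^2+\|\tilde g\|\big). \tag{7.1}$$

**Step 3: the difference vanishes.** Put $\sigma_0=\sigma-\delta/2$, $\sigma_{n+1}=\sigma_n-2\gamma_n$, and
$$v_n=\|\Delta\|_{\sigma_n}+s\Psi_n\|\tilde g\|_{\sigma_n},\qquad\lambda_n=\tau+s\Psi_n^2v_n.$$
By (6.1) and (3.4), $v_0\le Cd+Cs\Psi^2d^2\le Cd$.

From $\tilde g=\mathcal T_n\tilde g+\mathcal R_n\Lambda Q$ and (7.1) we get
$$s\Psi_n\|\tilde g\|_{\sigma_n-\gamma_n}+\Psi_n\|\Delta-L\zeta\|_{\sigma_n-\gamma_n}\le C\lambda_nv_n.$$
From $\zeta=\mathcal T_n\zeta+\mathcal R_nP(\Delta-L\zeta)$ and $\|\zeta\|_{\sigma_n}\le Cv_n$ we get $\|\zeta\|_{\sigma_{n+1}}\le C\lambda_nv_n$. Thus $v_{n+1}\le Cq\lambda_nv_n$.

If $v_n\le q^{-2n}v_0$, then $\lambda_n\le\tau+Cs\Psi^2d$. By (3.4) and the choice of $C_1$, this makes $Cq\lambda_n\le q^{-2}$. By induction $v_n\to0$. All $\sigma_n$ are at least $\rho-7\delta/4>0$, so $\Delta=0$. ∎

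## 8. The iteration

### 8.1. One step

**Lemma 8.1.** *Let $K$ be admissible on $D_\sigma$. Let $\mathcal R$ be a solver of type $(\Psi',\gamma,\tau)$ with $\gamma\le1\le\Psi'$ and $5\gamma<\sigma$. Suppose that*
$$\|E\|_\sigma+\Psi'\|e\|_\sigma+\gamma\|W\|_\sigma\le\eta,$$
*and put $\lambda=s\tau+s^2\Psi'\eta/\gamma$. If $C\lambda\le1$ and $Cs\eta\le r$, there is $K_+$ such that, on $D_{\sigma-5\gamma}$,*
$$\|K_+-K\|+\gamma\|DK_+-DK\|\le Cs\Psi'\eta, \tag{8.1}$$
$$\|E_+\|+\Psi'\|e_+\|+\gamma\|W_+\|\le C\lambda\eta. \tag{8.2}$$

*Proof.* Write $|\cdot|_j=\|\cdot\|_{\sigma-j\gamma}$.

**Step 1: the additive correction.** Since $\langle e\rangle=0$, we may define
$$g=S^{-1}\big\langle P\mathcal G^{-1}(E+M\mathcal Re)\big\rangle-\mathcal Re,\qquad\Delta=\mathcal G^{-1}(Mg-E),\qquad a=P\Delta.$$
Then $\langle a\rangle=0$. Since $|\mathcal Re|_1\le\eta$, Lemma 4.3 gives
$$|\Delta|_1+|a|_1\le Cs\eta,\qquad|D\Delta|_2+|Da|_2\le Cs\eta/\gamma\le1.$$
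With $h=\Lambda\Delta-g$, the equation for $\Delta$ reads
$$\mathcal D\Delta+La+Mh=-E. \tag{8.3}$$
Apply $\Lambda$, and use (4.2) and $\partial_\omega g=-e+\mathcal Te$. The result is
$$(\partial_\omega+\Lambda M)h=-\mathcal Te-\Omega(\Delta,DE)-Wa.$$
This equation has no small divisors. By Lemma 4.3,
$$|h|_1\le C\big(\tau\eta/\Psi'+s\eta^2/\gamma\big).$$

Let $\hat K=K+\Delta$, which is within $r$ of $K_0$. Let $Q=\mathcal N(\hat K)-\mathcal N(K)-D\mathcal N(K)\Delta$. By (8.3),
$$R:=D\hat K\,(\omega+a)-\mathcal X\circ\hat K=D\Delta\,a-Mh-Q.$$
By H3, $|Q|_1\le Cs^2\eta^2$. Writing $\hat W$ for the matrix $W$ of $\hat K$, we conclude that
$$|R|_2\le C\lambda\eta/\Psi',\qquad|\hat W|_2\le Cs\eta/\gamma. \tag{8.4}$$

**Step 2: the change of angles.** Put $\xi=\mathcal Ra$, $\phi=\mathrm{id}+\xi$ and $K_+=\hat K\circ\phi$. We have $|\xi|_2\le Cs\Psi'\eta\le\gamma$, and hence $|D\xi|_3\le1$. Apply (3.1) to
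$$K_+-K=\Delta\circ\phi+(K\circ\phi-K).$$
This gives $|K_+-K|_3\le Cs\Psi'\eta$, and Cauchy's estimate gives (8.1).

**Step 3: the new error.** Since $\partial_\omega\xi=a-\mathcal Ta$, the chain rule gives
$$E_+=R\circ\phi+(D\hat K\circ\phi)\,t,\qquad t=a-a\circ\phi-\mathcal Ta.$$
By (3.1),
$$|t|_3\le C|Da|_2|\xi|_2+Cs\tau\eta\le C\lambda\eta.$$
Hence $|E_+|_3\le C\lambda\eta$.

The term containing $t$ is tangent to the new torus, so it enters $e_+$ only through $\hat W$:
$$e_+=\Lambda_+(R\circ\phi)+D\phi^\top(\hat W\circ\phi)\,t.$$
By (8.4),
$$\Psi'|e_+|_3\le C\lambda\eta+C(s\Psi'\eta/\gamma)\lambda\eta\le C\lambda\eta.$$

Finally, $W_+=D\phi^\top(\hat W\circ\phi)D\phi$ gives the rough bound $\gamma|W_+|_3\le Cs\eta$. By (4.1),
$$W_+=\mathcal TW_++\mathcal R\big(De_+-(De_+)^\top\big).$$
So $\gamma|W_+|_5\le Cs\tau\eta+C\Psi'|e_+|_3\le C\lambda\eta$. ∎

### 8.2. Proof of Theorem 3.2

Take the solvers of Lemma 6.1. Put $\sigma_0=\rho-\delta/4$ and $\sigma_{n+1}=\sigma_n-5\gamma_n$, so that $\sigma_n\ge\rho-7\delta/8$. By (4.1), Cauchy's estimate and (6.1),
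$$\gamma_0\|W_0\|_{\sigma_0}\le C\Psi\|e_0\|_\rho. \tag{8.5}$$

Let $\eta_n=q^{-3n}\eta_0$, with $\eta_0=C\Xi/\Psi$. We claim that Lemma 8.1 produces maps $K_n$, admissible on $D_{\sigma_n}$, with
$$\|E_n\|_{\sigma_n}+\Psi_n\|e_n\|_{\sigma_n}+\gamma_n\|W_n\|_{\sigma_n}\le\eta_n. \tag{8.6}$$
For $n=0$ this follows from (8.5).

Assume the claim up to $n$. The parameter of Lemma 8.1 satisfies
$$\lambda\le1/C_1+Cs^2\Xi/\delta_*.$$
Choose $C_1$, and then the constant in (3.2), so large that the lemma applies and the factor $C\lambda$ in (8.2) is at most $q^{-4}$. Passing from $(\Psi_n,\gamma_n)$ to $(\Psi_{n+1},\gamma_{n+1})$ costs at most a factor $q$. So (8.6) holds for $n+1$.

By (8.1),
$$\|K_{n+1}-K_n\|_{\sigma_{n+1}}+\delta_*\|DK_{n+1}-DK_n\|_{\sigma_{n+1}}\le Cq^{-n}s\,\Xi.$$
Summing these bounds and using (3.2) shows that $K_{n+1}$ is admissible. This proves the claim.

The same bounds show that $K_n$ and $DK_n$ converge in $\mathcal H_{\rho-\delta}(X)$. The limit $K$ is admissible and satisfies (3.3). It solves (1.1) because $E_n\to0$ and $\mathcal X:\mathcal U\to Z$ is continuous. Every step preserves reality. The remaining assertions follow from Lemma 4.3 and Section 7. ∎

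### 8.3. Proof of Corollary 3.3

By Cauchy's estimate and (8.5), the quantity $\beta$ of Proposition 5.1, computed on $D_{\rho-\delta}$, is at most $C\Xi/\delta_*$. By (3.2), $s\beta$ is as small as we wish. So $K_0$ is non-degenerate on $D_{\rho-\delta}$, with $|S_0^{-1}|\le2s$. Apply Theorem 3.2 on that strip. ∎

## 9. Optimality of the threshold

We prove Theorem 3.4 using the classical model of a single resonance.

**The example.** Use the symplectic coordinates $(x,y)\mapsto\big(\sqrt{2(1+y_j)}\,(\cos x_j,\sin x_j)\big)_{j\le\ell}$, with $|y_j|<1/2$. Put $\lambda=\omega\cdot k$, $b=e^{4-|k|}$ and $a=b\lambda^2$. Consider the Hamiltonian system
$$\dot x=\omega+y,\qquad\dot y=\frac{a\,k}{k\cdot k}\sin(k\cdot x),$$
and let $K_0$ be given by $x=\theta$, $y=0$.

For $a=0$ the torus is invariant. Proposition 5.1 then applies with $\Pi=\mathrm{Id}$, $P=dx$ and $V=\pm\partial_y$, and gives $\mathsf S=\mp\mathrm{Id}$.

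On $K_0(D_1)$, the perturbing vector field is $O(\lambda^2/|k|)$ and its derivative is $O(\lambda^2)$. On the $R\delta$-neighborhood, its second derivative is at most $C\lambda^2|k|e^{CR}\le Ce^{CR}|k|^{-1/3}$. For large $k_0$, Lemma 4.2 therefore gives all the stated properties of $K_0$.

**Reduction to a pendulum.** Suppose that $K$ is a real solution with $\|K-K_0\|_{1-\delta}\le r_0$. For small $r_0$, we have $x\circ K=\theta+u(\theta)$ with $u$ periodic and holomorphic on $D_{1-\delta}$. Let $\psi=k\cdot(\theta+u)$ and $p=\partial_\omega\psi$. Then $\partial_\omega p=a\sin\psi$ and $\langle p\rangle=\lambda$.

The periodic function $h=\frac12p^2+a\cos\psi$ is annihilated by $\partial_\omega$, so it is constant. Since $\psi$ takes all real values, $h\ge a$. Since $p=\lambda$ somewhere, $h\ge\lambda^2/2-a$.

A real zero of $p$ would force $\cos\psi=1$, an equilibrium of the pendulum. This contradicts $\psi(\theta+\omega t)=\lambda t+O(1)$. Thus $p/\lambda>0$ on the real torus.

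Differentiating $h$ gives $\partial_\omega(\partial_j\psi/p)=0$, so $\partial_j\psi$ is a constant multiple of $p$. Averaging identifies the constant: $\partial_j\psi=k_jp/\lambda$.

**The singularity.** Choose a real $\theta_0$ with $\psi(\theta_0)=\pi$, and let $v_j=\operatorname{sgn}(k_j)/|k|$. The function $f(z)=\psi(\theta_0+zv)$ is holomorphic for $|\mathrm{Im}\,z|<|k|-1$. It satisfies
$$f''=b\sin f,\qquad f(0)=\pi,\qquad f'(0)=\sqrt{2(h+a)}/|\lambda|\ge1.$$
So $f(it)=\pi+iw(t)$, where $w$ is real, $w''=b\sinh w$, $w(0)=0$ and $w'(0)\ge1$. As $b\le1/2$,
$$w'^2\ge1+2b(\cosh w-1)\ge\max(1,be^w).$$
Hence $w$ blows up no later than $t=\log(1/b)+2=|k|-2$. This contradicts the holomorphy of $f$. ∎

## 10. Quasi-periodic solutions of the quasi-linear Boussinesq equation

### 10.1. Choice of spaces

Use the norm (F), and take $Y=Z=\mathsf H^{m-2}\times\mathsf H^{m-4}$. With $\mathsf D=(-\partial_x^2)^{-1}$, put
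$$\Omega\big((u,v),(u',v')\big)=\int(u\,\mathsf Dv'-u'\,\mathsf Dv)\,dx,$$
$$H=-\int\Big(\tfrac12v\,\mathsf Dv+\tfrac12u^2-\tfrac\mu2u_x^2+\tfrac13u^3+\Phi(u,u_x)\Big)dx.$$
Then H2 holds for (3.5), written as a system for $(u,v)=(u,u_t)$.

The weighted Sobolev space of order $m-1\ge1$, without the parity and mean restrictions, is a Banach algebra. So the nonlinearity is a sum of $d$-linear maps $X^d\to Y$, $d\ge2$, of norm at most $C^d$.

We rescale the unknown by $\varepsilon$, which replaces $\mathcal N$ by $\mathcal N_\varepsilon=\varepsilon^{-1}\mathcal N(\varepsilon\,\cdot)$. For $K$ in a bounded subset of $\mathcal H_\sigma(X)$, the norms of $D\mathcal N_\varepsilon\circ K$ and $D^2\mathcal N_\varepsilon\circ K$ are $O(\varepsilon)$. This gives H1, and the bound in H3 with $r=1$.

On a mode $n>\ell$, the equation $(i\varpi-\mathcal A)(u,v)=(f,g)$ has the solution
$$u=\frac{g+i\varpi f}{\lambda_n-\varpi^2},\qquad v=\frac{i\varpi g-\lambda_nf}{\lambda_n-\varpi^2}.$$
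Since $-\lambda_n$ is positive and comparable to $n^4$,
$$n^4|u|+n^2|v|\le C(n^2|f|+|g|)\qquad\text{for all }\varpi\in\mathbb R. \tag{10.1}$$
This is the resolvent bound of Remark 5.2. By contrast, the stable semigroup has norm of order $1/t$ from $Y$ to $X$, so the smoothing hypothesis of [LS] fails.

### 10.2. Construction of an approximate solution

Assume for now that
$$\omega^0\cdot k\ne0\qquad\text{for }0<|k|\le10. \tag{10.2}$$
For $z,w\in\mathbb C^\ell$, put $I_j=z_jw_j$ and $\Theta_j=z_j\partial_{z_j}-w_j\partial_{w_j}$.

**Lemma 10.1.** *There are real polynomials $\varpi(I)$ and*
$$U(z,w)=\sum_j(z_j+w_j)\,2\cos jx+\text{higher order terms}$$
*with the following properties. The coefficients of $U$ are even trigonometric polynomials in $x$ of zero mean, and $U(z,w)=U(w,z)$. When $\partial_t$ is replaced by $i\varpi\cdot\Theta$, $U$ solves* (3.5) *up to terms of degree at least $10$. Finally, $\varpi(0)=\omega^0$ and*
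$$\varpi_j^2=\lambda_j+j^2\sum_kT_{jk}I_k+O(|I|^2),$$
*where*
$$T_{jj}=\frac2{3\mu j^2}-\frac4{1-4\mu j^2},$$
$$T_{jk}=\frac{8\,[4\mu(j^2+k^2)-5]}{[4\mu(j^2+jk+k^2)-3]\,[4\mu(j^2-jk+k^2)-3]}\qquad(j\ne k).$$

*Proof.* The coefficient of $e^{inx}$ in the equation reads
$$\big[(\varpi\cdot\Theta)^2-\lambda_n\big]U_n=n^2\big(U^2+\text{terms of degree}\ge4\big)_n.$$
We solve it degree by degree, for $2\le d\le9$. The unknown coefficient of a monomial $z^pw^{p'}$ of degree $d$ is multiplied by $(\omega^0\cdot(p-p'))^2-\lambda_n$. This number is positive for $|n|>\ell$. By (10.2), it vanishes only when $|n|=j\le\ell$ and the monomial is $z_j$ or $w_j$ times a monomial in $I$.

We set those resonant coefficients of $U$ equal to zero. The corresponding equations then determine the terms of $\varpi_j$ of degree $d-1$ in $(z,w)$. They are consistent by the symmetries $z\leftrightarrow w$ and $n\to-n$. All other coefficients are found by division.

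To compute $T$, put $G(n,y)=n^2/(y^2-\lambda_n)$ for $n\ne0$, and $G(0,y)=0$. Let $U^{(1)}$ and $U^{(2)}$ be the linear and quadratic parts of $U$. Then $U^{(2)}$ is obtained from $(U^{(1)})^2$ by multiplying each term by $G$, evaluated at its wave number and frequency. The entry $T_{jk}$ is the coefficient of $z_jI_ke^{ijx}$ in $2U^{(1)}U^{(2)}$. Therefore
$$T_{jj}=2G(2j,2\omega_j^0)+4G(2j,0),\qquad T_{jk}=4\sum_{\pm,\pm}G(j\pm k,\omega_j^0\pm\omega_k^0),$$
with independent signs. The first expression is the stated $T_{jj}$.

For the second, let $y=\mu(2j^2+3jk+2k^2)-1$ and $c_j=\omega_j^0/j$. Then
$$(\omega_j^0\pm\omega_k^0)^2-\lambda_{j+k}=2jk\,(y\pm c_jc_k),$$
$$y^2-c_j^2c_k^2=\mu(j+k)^2\,[4\mu(j^2+jk+k^2)-3].$$
Hence
$$\sum_\pm G(j+k,\omega_j^0\pm\omega_k^0)=\frac{\mu(2j^2+3jk+2k^2)-1}{\mu jk\,[4\mu(j^2+jk+k^2)-3]}.$$
Adding the same expression with $-k$ in place of $k$, and multiplying by $4$, gives $T_{jk}$. ∎

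**Lemma 10.2.** *The set $\Sigma_\ell$ of those $\mu\in J_\ell$ for which* (10.2) *fails or $\det T=0$ is finite and consists of algebraic numbers.*

*Proof.* The function $\det T$ is rational in $\mu$, with rational coefficients. As $\mu\to0$ in the formulas of Lemma 10.1, $\mu T\to\operatorname{diag}(2/(3j^2))$. So $\det T$ is not identically zero.

For $k\ne0$, the product over all signs of $\sum_j\pm k_jj\sqrt{1-\mu j^2}$ is a polynomial in $\mu$ with integer coefficients. No factor vanishes identically near $\mu=0$. Indeed, let $j$ be the largest index with $k_j\ne0$. The $j$-th term has a branch point at $\mu=j^{-2}$, up to and at which the other terms are analytic. So the polynomial is nonzero. ∎

Fix $\mu\in J_\ell\setminus\Sigma_\ell$. Then $D\varpi(0)$ is invertible, and we let $I(\omega)$ be the local inverse of $\varpi$. For $A$ in a bounded subset of $\mathbb C^\ell$, put
$$z_j=\varepsilon A_je^{i\theta_j},\qquad w_j=\varepsilon A_je^{-i\theta_j},$$
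$$\omega(A)=\varpi(\varepsilon^2A_1^2,\dots,\varepsilon^2A_\ell^2),\qquad K_0=\varepsilon^{-1}\big(U,\partial_{\omega(A)}U\big).$$
The error $E_0$ in the rescaled equation is holomorphic in $A$, and it is $O(\varepsilon^9)$ on every fixed strip. By Cauchy's estimates, so are $DE_0$ and $\partial_AE_0$.

Given $\omega$ as in (3.6), take $A_j=\varepsilon^{-1}\sqrt{I_j(\omega)}$. Then $\omega(A)=\omega$ and $\sqrt b\le|A_j|\le C$. We may assume $\rho\ge2$, and we take $\delta=1$, so that $\Psi=b^{-1}\varepsilon^{-2}$. Except in the final measure estimate, constants may now depend on $b$.

### 10.3. Verification of the non-degeneracy conditions

**Condition ND1.** Let $\mathcal A_\omega$ be obtained from $\mathcal A$ by replacing $\lambda_j$ with $\omega_j^2$ for $j\le\ell$. This linear Hamiltonian field has the exact isotropic torus
$$K^0=(u^0,\partial_\omega u^0),\qquad u^0=4\sum_jA_j\cos\theta_j\cos jx.$$
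A direct computation gives $\Lambda^0\partial_AK^0=\operatorname{diag}(16\pi A_j\omega_j/j^2)$. Put
$$V^0=\partial_AK^0\,(\Lambda^0\partial_AK^0)^{-1},\qquad P^0=-\Omega(V^0,\cdot),$$
and let $\Pi$ be the projection on the modes $1,\dots,\ell$. By (10.1), Proposition 5.1 applies with $\beta=0$. So $K^0$ satisfies ND1 for $\mathcal A_\omega$, uniformly in $\varepsilon$.

For $K_0$, take $M=V^0(\Lambda_0V^0)^{-1}$ and $P=(P^0L_0)^{-1}P^0$. We have $K_0-K^0=O(\varepsilon)$ on every fixed strip, and $\mathcal A-\mathcal A_\omega=O(\varepsilon^2)$. So the two operators (2.1) differ by a multiplication operator of norm $O(\varepsilon)$. Lemma 4.2 gives ND1, with $B$ independent of $\varepsilon$.

**Condition ND2.** Let $\dot K=\partial_AK_0$ and $\omega'=\partial_A\omega=2\varepsilon^2D\varpi\operatorname{diag}(A)$. Then $\omega'=O(\varepsilon^2)$ and $\omega'^{-1}=O(\varepsilon^{-2})$. Differentiating $E_0$ in $A$ gives
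$$\mathcal D_0\dot K=-L_0\omega'+O(\varepsilon^9).$$
By (4.1) and (6.1), $W_0=O(\varepsilon^7)$ on every fixed strip. By (4.2), it follows that $\partial_\omega(\Lambda_0\dot K)=O(\varepsilon^9)$. So $\Lambda_0\dot K=J+O(\varepsilon^7)$ for a bounded constant matrix $J$.

Put $\zeta=(\partial_\omega+1)^{-1}(P\dot K-\omega')$. Then
$$\mathcal G_0(\dot K-L_0\zeta)=MJ+O(\varepsilon^7),\qquad\big\langle P(\dot K-L_0\zeta)\big\rangle=\omega'.$$
Hence $S_0J=\omega'+O(\varepsilon^7)$. So $S_0$ is invertible and $s=O(\varepsilon^{-2})$.

### 10.4. End of the proof of Theorem 3.5

We have $\Xi=O(\varepsilon^5)$ and $s^2\Xi=O(\varepsilon)$, so (3.2) holds for small $\varepsilon$. Theorem 3.2 gives an invariant torus that is $O(\varepsilon^3)$-close to $K_0$ in $C^1$. It is therefore $O(\varepsilon)$-close to the embedding $K^0$, and so is itself embedded. It is real when $A$ is real. Undoing the scaling gives the formula for $u$.

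It remains to estimate the measure. Since $I$ is a local diffeomorphism, the second condition in (3.6) removes a proportion $O(b)$ of the ball. For each $k\ne0$, the third condition removes a slab of relative measure $O(b|k|^{-\nu-1})$. These bounds are summable because $\nu>\ell-1$. ∎

**Remark 10.3.** The first-order twist does vanish for some parameters. Take $\ell=3$. As $\mu\downarrow1/16$, only $T_{22}$ is unbounded. It tends to $+\infty$ while its cofactor tends to $\frac{16}3\cdot\frac{592}{135}-64^2<0$. As $\mu\uparrow3/28$, the dominant term of $\det T$ is $2T_{12}T_{13}T_{23}$, which tends to $+\infty$. There is no pole in between, so $\det T$ has a zero in $J_3$. The computation of this determinant, which is the route suggested in [LS], therefore cannot settle their conjecture for every $\mu$.
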